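\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\title{A proof without the Fourier transform of Bourgain's $L^2$ estimate along analytic vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Bourgain \cite{Bo}, maximal averages along a real analytic vector field in the plane satisfy an $L^2$ estimate. We give a short proof that uses no frequency decomposition. It rests on a comparison between areas of intersecting rectangles and on one Vitali covering argument.
\end{abstract}

\section{Statement of the main result}

Fix a bounded open set $\Omega\subset\R^2$, an open set $\Omega'\supset\bar\Omega$ and a unit vector field $v:\Omega'\to S^1$. For $x\in\Omega$ put
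\begin{equation}
A_\epsilon f(x):=\frac1{2\epsilon}\int_{-\epsilon}^{\epsilon}f(x+tv(x))\,dt,
\qquad
M_{v,\epsilon_0}f(x):=\sup_{0<\epsilon<\epsilon_0}A_\epsilon|f|(x).
\end{equation}
The truncation $\epsilon_0$ is always assumed to be small in the following sense: the closed $\epsilon_0$-neighbourhood of $\Omega$ lies in $\Omega'$, and on this neighbourhood
\begin{equation}\label{small}
v\text{ is Lipschitz with a constant $L$ satisfying }L\epsilon_0\le 1/2.
\end{equation}
For a $C^1$ vector field this holds for all sufficiently small $\epsilon_0$.

\begin{thm}[\cite{Bo}]\label{analytic}
If $v$ is real analytic and $\epsilon_0$ is sufficiently small, then $M_{v,\epsilon_0}$ is bounded from $L^2(\R^2)$ to $L^2(\Omega)$.
\end{thm}

\begin{rem}
The general theory of Stein and Street \cite{SS} gives this estimate on $L^p$ for every $p>1$. For the Hilbert transform, an $L^2$ bound along all Lipschitz unit vector fields has recently been announced in \cite{OA}. Neither result is used here.
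\end{rem}

Analyticity enters only through a sublevel set estimate. Write $a\wedge b:=\det[a,b]$ and
\begin{equation}
\omega_x(t):=|v(x+tv(x))\wedge v(x)|,\qquad W_x(\epsilon):=\sup_{|t|\le\epsilon}\omega_x(t).
\end{equation}
Bourgain's condition asks for constants $0<c_0,C_0<\infty$ such that
\begin{equation}\label{B}
\big|\{t\in[-\epsilon,\epsilon]:\omega_x(t)<\tau W_x(\epsilon)\}\big|\le C_0\tau^{c_0}\epsilon
\end{equation}
whenever $x\in\Omega$, $0<\tau<1$ and $0<\epsilon\le\epsilon_0$.

\begin{thm}[\cite{Bo}]\label{main}
Let $v$ be $C^1$, or merely Lipschitz, and let $\epsilon_0$ be as in \eqref{small}. If \eqref{B} holds, then
\[
\|M_{v,\epsilon_0}f\|_{L^2(\Omega)}\le C\|f\|_{L^2(\R^2)},
\]
where $C$ depends only on $c_0$ and $C_0$.
\end{thm}

Bourgain splits $f$ into high and low frequencies, at a threshold that depends on the point and the scale. He treats the low frequencies with a maximal function over rectangles. The high frequencies require a Littlewood--Paley decomposition, localisation to boundedly overlapping rectangles, and a decay estimate obtained from Schur's test. Guo \cite{Guo}, whose formulation of the two theorems we follow, reproves the high frequency estimate with the wave packets of Lacey and Li, and quotes the low frequency estimate from \cite{Bo}. Zhang \cite{Zh} weakens \eqref{B} while keeping Bourgain's scheme.

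The proof below never decomposes $f$, and all its kernels are positive and compactly supported. So there are no frequency projections, wave packets, tails or bounded overlap lemmas. The idea is that a segment which crosses a shorter thin rectangle at an angle $\theta$ allows us to thicken that rectangle, at bounded cost, until its width is $\theta$ times its length. We do this to one of the two factors in a $TT^*$ kernel (Section \ref{angle}). The thickened rectangles obey a Vitali lemma, with a gain supplied by \eqref{B} (Sections \ref{geometry} and \ref{cover}). The other factor is absorbed into the left hand side (Section \ref{sum}). Beyond basic measure theory, the proof of Theorem \ref{main} quotes only the Marcinkiewicz interpolation theorem. Section \ref{an} deduces Theorem \ref{analytic}.

Several ingredients are borrowed. The rectangles $R_{x,0}$, the doubling estimate \eqref{doubling} and Lemma \ref{engulf} are versions of Bourgain's; see (3.20) and Lemma 4.6 in \cite{Bo}. The passage from \eqref{B} to an area bound in Lemma \ref{density} has a counterpart in \cite{Guo}. Lacey and Li \cite{LL} observed that \eqref{B} gives a weak $L^1$ bound for their Lipschitz Kakeya maximal function. Computing an $L^2$ norm from intersections of rectangles goes back to C\'ordoba \cite{Co}, and enlarging a rectangle inside $TT^*$ was used for sets of directions by Alfonseca, Soria and Vargas \cite{ASV}. The selection in Section \ref{cover} is modelled on the mass lemma from the proof of Carleson's theorem in \cite{LT}. What appears to be new is that thickening according to the angle, followed by a supremum over the direction of the crossing segment, replaces all of the Fourier analysis.

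\medskip
{\bf Notations:} In Sections \ref{reduction}--\ref{sum}, $X\lesssim Y$ means $X\le CY$ with $C$ depending only on $c_0$ and $C_0$. By $|E|$ we denote the outer Lebesgue measure of $E$, or its length if $E$ is a subset of a given line. We will often use the inequality
\begin{equation}\label{wedge}
|w\wedge a|\le|w\wedge b|+|w|\,|a\wedge b|\qquad(w\in\R^2,\ a,b\in S^1),
\end{equation}
which follows by expanding $a$ in the basis $b,b^\perp$. For $|w|=1$ it is a triangle inequality for directions.

\section{Reduction to thin rectangles}\label{reduction}

Let $0<\eta\le1$, and let $x\mapsto r_x$ be a measurable function on $\Omega$ taking finitely many values, all in $(0,\epsilon_0/8]$. For $x\in\Omega$ define
\begin{equation}
P_x:=\{x+tv(x)+sv(x)^\perp:|t|\le r_x,\ |s|\le\eta r_x\},
\qquad
Tf(x):=\frac1{|P_x|}\int_{P_x}f.
\end{equation}

\begin{prop}\label{thin}
Under the hypotheses of Theorem \ref{main}, $\|Tf\|_{L^2(\Omega)}\lesssim\|f\|_2$, uniformly in $\eta$ and in the function $r$.
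\end{prop}

Let us see why this implies Theorem \ref{main}. We may assume $f\ge0$. For $|t|\le\epsilon_0$, the map $x\mapsto x+tv(x)$ on $\Omega$ has a $2$-Lipschitz inverse, by \eqref{small}. Hence, by Minkowski's inequality,
\begin{equation}\label{single}
\|A_\epsilon f\|_{L^2(\Omega)}\le2\|f\|_2\qquad(0<\epsilon\le\epsilon_0).
\end{equation}
Put $\epsilon_j:=2^{-j}\epsilon_0$. If $f$ is continuous and compactly supported, choose $r_x\in\{\epsilon_3,\dots,\epsilon_n\}$ measurably so as to maximise $A_{r_x}f(x)$. Letting $\eta\to0$ in Proposition \ref{thin} gives
\[
\Big\|\max_{3\le j\le n}A_{\epsilon_j}f\Big\|_{L^2(\Omega)}\lesssim\|f\|_2 .
\]
By \eqref{single} and density, this extends to all $0\le f\in L^2$. It remains to let $n\to\infty$ and to note that $M_{v,\epsilon_0}f\le8A_{\epsilon_0}f+2\sup_{j\ge3}A_{\epsilon_j}f$.

From now until the end of Section \ref{sum}, $\eta$ and $r$ are fixed.

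\section{Thickening according to the angle}\label{angle}

For $x\in\Omega$ and integers $l\ge0$, set
\begin{equation}
a_x:=\eta+W_x(r_x),\qquad e_{x,l}:=2^{-l}a_x,
\end{equation}
and define the thickened rectangles (with rounded ends)
\begin{equation}
R_{x,l}:=\{z\in\R^2:|z-x|\le3r_x,\ |(z-x)\wedge v(x)|\le2e_{x,l}r_x\}.
\end{equation}
Then $R_{x,l}\subset R_{x,0}$ and $|R_{x,l}|\le24e_{x,l}r_x^2$. To each of them we attach an open, possibly empty, set of directions:
\begin{equation}
I_{x,0}:=S^1,\qquad I_{x,l}:=\{\xi\in S^1:\eta+|\xi\wedge v(x)|<e_{x,l}\}\quad(l\ge1).
\end{equation}

\begin{lem}\label{thicken}
If $x,y\in\Omega$ and $r_y\le r_x$, then there is $l\ge0$ such that $v(x)\in I_{y,l}$ and
\begin{equation}
\frac{|P_x\cap P_y|}{|P_y|}\le\frac52\cdot\frac{|P_x\cap R_{y,l}|}{e_{y,l}r_y^2}.
\end{equation}
\end{lem}

\noindent{\bf Proof of Lemma \ref{thicken}:}
Put $\theta:=\eta+|v(x)\wedge v(y)|$. Let $l$ be the largest integer with $v(x)\in I_{y,l}$, and write $e:=e_{y,l}$. Since $I_{y,l}$ is not empty and $v(x)\notin I_{y,l+1}$, we have $\eta\le e\le2\theta$.

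Slice $P_x$ into segments $J$ of length $2r_x$ parallel to $v(x)$, and suppose that $J$ contains a point $z_0\in P_y$. The rectangle $P_y$ has diameter at most $3r_y$ and width $2\eta r_y$, so
\[
\theta\,|J\cap P_y|=\eta\,|J\cap P_y|+|v(x)\wedge v(y)|\,|J\cap P_y|\le3\eta r_y+2\eta r_y .
\]
Let $\rho:=er_y/(2\theta)$, so that $\rho\le r_y\le r_x$. Every $z\in J$ with $|z-z_0|\le\rho$ lies in $R_{y,l}$, because
\[
|z-y|\le\rho+\sqrt2\,r_y\le3r_y,\qquad|(z-y)\wedge v(y)|\le\rho\theta+\eta r_y\le2er_y .
\]
Thus $|J\cap R_{y,l}|\ge\rho$, and
\[
|J\cap P_y|\le\frac{5\eta r_y}{\theta}=\frac{10\eta}{e}\,\rho\le\frac{10\eta}{e}\,|J\cap R_{y,l}| .
\]
Now integrate over the slices and divide by $|P_y|=4\eta r_y^2$. $\Box$

\section{Geometric properties of the thickened rectangles}\label{geometry}

We first record what is needed from the hypotheses. Let $x\in\Omega$, and note that $7r_x\le\epsilon_0$ and $Lr_x\le1/16$. If $w=x+tv(x)+sv(x)^\perp$ and $|w-x|\le7r_x$, then $|s|=|(w-x)\wedge v(x)|$, and the Lipschitz bound gives
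\begin{equation}\label{lip}
\big|\,|v(w)\wedge v(x)|-\omega_x(t)\big|\le\frac{|s|}{16r_x}.
\end{equation}
Next, apply \eqref{B} with $\epsilon=7r_x$. For a fixed $\tau$ with $7C_0\tau^{c_0}<2$, the set in \eqref{B} cannot contain $[-r_x,r_x]$. Therefore
\begin{equation}\label{doubling}
W_x(7r_x)\lesssim W_x(r_x)\le a_x .
\end{equation}
Finally,
\begin{equation}\label{sublevel}
\big|\{|t|\le7r_x:\eta+\omega_x(t)<\tau a_x\}\big|\lesssim\tau^{c_0}r_x\qquad\text{for all }\tau>0 .
\end{equation}
This is trivial for $\tau\ge1$. For $\tau<1$ it follows from \eqref{B}, since $\eta+\omega_x(t)<\tau a_x$ implies $\omega_x(t)<\tau W_x(7r_x)$.

\begin{lem}\label{engulf}
If $r_y\le r_x$ and $R_{x,0}\cap R_{y,0}\ne\emptyset$, then $a_y+|v(x)\wedge v(y)|\lesssim a_x$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{engulf}:}
Let $m$ be the maximum of $|v(\cdot)\wedge v(x)|$ on the segment $\{y+tv(y):|t|\le r_y\}$, and let $w$ be a point where it is attained. Then $|v(x)\wedge v(y)|\le m$, and $a_y\le\eta+2m\le a_x+2m$ by \eqref{wedge}. So it suffices to show that $m\lesssim a_x$.

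Take $z\in R_{x,0}\cap R_{y,0}$. Then $|w-z|\le4r_y$ and $|w-x|\le7r_x$. By \eqref{wedge},
\begin{align*}
|(w-x)\wedge v(x)|&\le|(z-x)\wedge v(x)|+|(w-z)\wedge v(y)|+|w-z|\,|v(x)\wedge v(y)|\\
&\le2a_xr_x+2a_yr_y+4mr_y\le(4a_x+8m)r_x .
\end{align*}
Hence \eqref{lip} gives $m\le W_x(7r_x)+a_x/4+m/2$, and \eqref{doubling} finishes the proof. $\Box$

\medskip
For $x\in\Omega$ and $l\ge0$, consider the centres of the shorter rectangles that meet $R_{x,l}$ both in position and in direction:
\begin{equation}
N_l(x):=\{y\in\Omega:r_y\le r_x,\ R_{x,l}\cap R_{y,l}\ne\emptyset,\ I_{x,l}\cap I_{y,l}\ne\emptyset\}.
\end{equation}

\begin{lem}\label{density}
We have $|N_l(x)|\lesssim2^{-c_0l}\,e_{x,l}r_x^2$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{density}:}
Write $e:=e_{x,l}$ and let $y=x+tv(x)+sv(x)^\perp\in N_l(x)$. Then $|t|\le|y-x|\le6r_x$, and $e_{y,l}\lesssim e$ by Lemma \ref{engulf}. Moreover,
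\[
\eta+|v(x)\wedge v(y)|\lesssim e .
\]
For $l=0$ this follows from Lemma \ref{engulf}. For $l\ge1$ the left hand side is at most $e+e_{y,l}$, because $I_{x,l}$ meets $I_{y,l}$. Using a point of $R_{x,l}\cap R_{y,l}$ and \eqref{wedge} as in the previous proof, we get
\[
|s|=|(y-x)\wedge v(x)|\le2er_x+2e_{y,l}r_y+3r_y|v(x)\wedge v(y)|\lesssim er_x .
\]
Now \eqref{lip} gives $\eta+\omega_x(t)\lesssim e=2^{-l}a_x$. So $s$ is confined to an interval of length $\lesssim er_x$, and by \eqref{sublevel}, $t$ is confined to a set of measure $\lesssim2^{-c_0l}r_x$. $\Box$

\section{Estimate on each angular scale}\label{cover}

For $0\le g\in L^2(\Omega)$ and $l\ge0$, define
\begin{equation}\label{G}
G_l(z):=\sup_{\xi\in S^1}\int_\Omega\frac{\one_{R_{y,l}}(z)\,\one_{I_{y,l}}(\xi)}{e_{y,l}r_y^2}\,g(y)\,dy .
\end{equation}

\begin{lem}\label{vitali}
We have $\|G_l\|_2\lesssim2^{-c_0l/2}\|g\|_2$.
\end{lem}

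\noindent{\bf Proof of Lemma \ref{vitali}:}
The sets $I_{y,l}$ are open, so by Fatou's lemma the integral in \eqref{G} is lower semicontinuous in $\xi$. The supremum may therefore be taken over a countable dense set. By monotone convergence it suffices to treat a finite set, on which the maximum is attained at a measurable $\xi=\xi(z)$. The resulting function of $z$ is $S^*g$, where
\[
Sf(y):=\frac1{e_{y,l}r_y^2}\int_{F_y}f,\qquad F_y:=\{z\in R_{y,l}:\xi(z)\in I_{y,l}\}.
\]
Clearly $\|Sf\|_\infty\le24\|f\|_\infty$. We will show that, for $f\in L^1$ and $\lambda>0$, the set $E:=\{y\in\Omega:|Sf(y)|>\lambda\}$ satisfies
\begin{equation}\label{weak}
|E|\lesssim2^{-c_0l}\lambda^{-1}\|f\|_1 .
\end{equation}
Marcinkiewicz interpolation then gives $\|S^*\|_{2\to2}=\|S\|_{2\to2}\lesssim2^{-c_0l/2}$, as required.

Select points $x_1,x_2,\dots$ as follows. Among all $y\in E$ for which $F_y$ is disjoint from $F_{x_1},\dots,F_{x_{i-1}}$, let $x_i$ be one with the largest $r_y$. The selected sets are disjoint, and
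\[
\int_{F_{x_i}}|f|>\lambda e_{x_i,l}r_{x_i}^2\ge\lambda2^{-l}\eta\min_{y}r_y^2>0,
\]
so the selection stops after finitely many steps. Then each $F_y$ with $y\in E$ meets some $F_{x_i}$. For the first such $i$, the point $y$ was eligible at step $i$, and so $r_y\le r_{x_i}$. If $z\in F_y\cap F_{x_i}$, then $z\in R_{y,l}\cap R_{x_i,l}$ and $\xi(z)\in I_{y,l}\cap I_{x_i,l}$. Hence $y\in N_l(x_i)$. By Lemma \ref{density},
\[
|E|\le\sum_i|N_l(x_i)|\lesssim2^{-c_0l}\sum_ie_{x_i,l}r_{x_i}^2\le2^{-c_0l}\lambda^{-1}\sum_i\int_{F_{x_i}}|f| ,
\]
which proves \eqref{weak}. $\Box$

\section{Summing the angular scales to finish the proof}\label{sum}

\noindent{\bf Proof of Proposition \ref{thin}:}
By duality and positivity, it suffices to show that $\|T^*g\|_2\lesssim\|g\|_2$ for $0\le g\in L^2(\Omega)$. The function
\[
T^*g(z)=\int_\Omega\frac{\one_{P_x}(z)}{|P_x|}\,g(x)\,dx
\]
is bounded and has bounded support, so $\|T^*g\|_2$ is finite. By symmetry in $x$ and $y$, Lemma \ref{thicken} and the definition \eqref{G},
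\begin{align*}
\|T^*g\|_2^2&\le2\iint_{r_y\le r_x}\frac{|P_x\cap P_y|}{|P_x|\,|P_y|}\,g(x)g(y)\,dy\,dx\\
&\le5\sum_{l\ge0}\int_\Omega\frac{g(x)}{|P_x|}\int_{P_x}\int_\Omega\frac{\one_{R_{y,l}}(z)\,\one_{I_{y,l}}(v(x))}{e_{y,l}r_y^2}\,g(y)\,dy\,dz\,dx\\
&\le5\sum_{l\ge0}\int_{\R^2}T^*g(z)\,G_l(z)\,dz .
\end{align*}
The Cauchy--Schwarz inequality and Lemma \ref{vitali} now give
\[
\|T^*g\|_2\le5\sum_{l\ge0}\|G_l\|_2\lesssim\sum_{l\ge0}2^{-c_0l/2}\|g\|_2\lesssim\|g\|_2 .
\]
This proves Proposition \ref{thin}, and with it Theorem \ref{main}. $\Box$

\begin{rem}
In \eqref{B} one may replace $C_0\tau^{c_0}$ by any nondecreasing function $\sigma(\tau)$ with $\sum_{l\ge1}\sigma(2^{-l})^{1/2}<\infty$. Indeed, \eqref{doubling} only needs $\sigma(\tau)\to0$ as $\tau\to0$, and for large $l$ the factor $2^{-c_0l}$ in Lemma \ref{density} and \eqref{weak} becomes $\sigma(C2^{-l})$. The choice $\sigma(\tau)=C(\log\frac1\tau)^{-p}$ with $p>2$ recovers the criterion of Zhang \cite{Zh} for unit vector fields.
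\end{rem}

\section{The sublevel set condition for analytic vector fields}\label{an}

To obtain Theorem \ref{analytic}, it remains to check that an analytic $v$ satisfies \eqref{B} for small $\epsilon_0$. This fact is due to Bourgain \cite{Bo}. We include a proof by the usual finite generation argument, based on two classical results.
\begin{itemize}
\item[(a)] The germs of real analytic functions at a point form a Noetherian local ring. If $\mathfrak m$ is its maximal ideal, then $\bigcap_n(\mathcal I+\mathfrak m^n)=\mathcal I$ for every ideal $\mathcal I$ (Krull's theorem). See \cite[Chapters VII and VIII]{ZS}.
\item[(b)] If $k\ge1$ and a smooth real function $h$ satisfies $|h^{(k)}|\ge\mu>0$ on an interval, then the subset on which $|h|\le\lambda$ has measure at most $C_k(\lambda/\mu)^{1/k}$. See \cite[Section 2]{CCW}.
\end{itemize}

By compactness, it suffices to prove \eqref{B} for all $x$ near a given $x_0\in\bar\Omega$ and all small $\epsilon$. Put
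\[
F(x,t):=v(x+tv(x))\wedge v(x),\qquad b_j(x):=\partial_t^jF(x,0).
\]
In the ring of germs at $(x_0,0)$, the ideal $\mathcal I$ generated by all the $b_j$ is generated by $b_0,\dots,b_N$ for some $N\ge1$. Taylor expansion in $t$ shows that $F\in\mathcal I+\mathfrak m^n$ for every $n$. By (a), $F(x,t)=\sum_{j\le N}b_j(x)H_j(x,t)$ with analytic $H_j$. On a neighbourhood of $(x_0,0)$ we therefore have
\begin{equation}\label{top}
|\partial_t^{N+1}F(x,t)|\le C\max_{j\le N}|b_j(x)| .
\end{equation}

Fix $x$ near $x_0$ and a small $\epsilon\le1$, and let $h(s):=F(x,\epsilon s)$ for $|s|\le1$. Choose $0\le k\le N$ so as to maximise $4^k|h^{(k)}(0)|$, and put $d:=|h^{(k)}(0)|$. Then $\epsilon^j|b_j(x)|=|h^{(j)}(0)|\le4^{k-j}d$ for all $j\le N$. By \eqref{top},
\[
|h^{(N+1)}|\le C4^N\epsilon d\le d/6,
\]
provided that $6C4^N\epsilon\le1$. Taylor's formula now gives, on $[-1,1]$,
\[
|h^{(k)}|\ge d-\frac d3-\frac d6=\frac d2,\qquad|h|\le2\cdot4^Nd .
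\]
If $d=0$, then $h$ vanishes identically and the set in \eqref{B} is empty. Otherwise $k\ge1$, since $h(0)=0$, and (b) gives
\[
\big|\{|s|\le1:|h(s)|<\tau\sup|h|\}\big|\le C_N'\tau^{1/k}\le C_N'\tau^{1/N}\qquad(0<\tau<1).
\]
After rescaling, this is \eqref{B} with $c_0=1/N$. Theorem \ref{analytic} thus follows from Theorem \ref{main}. $\Box$

\begin{thebibliography}{CCW}

\bibitem[ASV]{ASV} A. Alfonseca, F. Soria and A. Vargas, \emph{An almost-orthogonality principle in $L^2$ for directional maximal functions}. Harmonic Analysis at Mount Holyoke, Contemp. Math. 320 (2003), 1--7.

\bibitem[Bo]{Bo} J. Bourgain, \emph{A remark on the maximal function associated to an analytic vector field}. Analysis at Urbana, Vol. I, London Math. Soc. Lecture Note Ser. 137 (1989), 111--132.

\bibitem[CCW]{CCW} A. Carbery, M. Christ and J. Wright, \emph{Multidimensional van der Corput and sublevel set estimates}. J. Amer. Math. Soc. 12 (1999), 981--1015.

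\bibitem[Co]{Co} A. C\'ordoba, \emph{The Kakeya maximal function and the spherical summation multipliers}. Amer. J. Math. 99 (1977), 1--22.

\bibitem[Guo]{Guo} S. Guo, \emph{A geometric proof of Bourgain's $L^2$ estimate of maximal operators along analytic vector fields}. arXiv:1506.08633.

\bibitem[LL]{LL} M. Lacey and X. Li, \emph{On a conjecture of E. M. Stein on the Hilbert transform on vector fields}. Mem. Amer. Math. Soc. 205 (2010), no. 965.

\bibitem[LT]{LT} M. Lacey and C. Thiele, \emph{A proof of boundedness of the Carleson operator}. Math. Res. Lett. 7 (2000), 361--370.

\bibitem[OA]{OA} OpenAI, \emph{A uniform Hilbert transform estimate for Lipschitz directions}. Preprint (2026), github.com/openai/math.

\bibitem[SS]{SS} E. M. Stein and B. Street, \emph{Multi-parameter singular Radon transforms III: real analytic surfaces}. Adv. Math. 229 (2012), 2210--2238.

\bibitem[ZS]{ZS} O. Zariski and P. Samuel, \emph{Commutative Algebra, Vol. II}. Van Nostrand, 1960.

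\bibitem[Zh]{Zh} L. Zhang, \emph{A unified geometric perspective on Zygmund's maximal function conjecture and related questions for the Stein Hilbert transform}. arXiv:2605.04394.

\end{thebibliography}

\end{document}
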